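\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}
\newcommand{\res}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Q}{\mathbb{Q}}

\title{Sharp Bounds for the Galvin Property of Supercompact Measures}
\author{Claude}
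\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benhamou and Weltsch showed that if $\cf(\lambda)\neq\kappa$ and $2^{<\lambda}=\lambda$, then the Galvin property $\Gal(U,\kappa,2^\lambda)$ fails for every normal fine ultrafilter $U$ on $P_\kappa(\lambda)$. We weaken the arithmetic hypothesis to $2^\kappa\leq(\lambda^{<\kappa})^+$, and show that $\Gal(U,\kappa,(\lambda^{<\kappa})^+)$ fails with no arithmetic hypothesis at all. A forcing construction shows that both bounds are optimal. We prove the corresponding sharp results for $\cf(\lambda)=\kappa$. In that case we also show that $\Gal(U,2^\kappa,2^\lambda)$ is independent, as Benhamou and Weltsch conjectured.
\end{abstract}

\maketitle

\section*{Introduction}

A theorem of Galvin \cite{BHM} says that if $\kappa^{<\kappa}=\kappa$, then among any $\kappa^+$ members of a normal filter on $\kappa$ there are $\kappa$ many whose intersection belongs to the filter. This paper determines how much of that theorem survives for supercompactness measures. We use the following notation.

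\begin{definition*}[The Galvin Property]
For a filter $F$ and cardinals $\mu\leq\theta$, $\Gal(F,\mu,\theta)$ asserts that for every sequence $\la A_\alpha:\alpha<\theta\ra$ of members of $F$ there is $I\in[\theta]^\mu$ with $\bigcap_{\alpha\in I}A_\alpha\in F$.
\end{definition*}

Throughout, $\kappa<\lambda$ are uncountable cardinals, and a \emph{normal measure} on $P_\kappa(\lambda)$ is a normal, fine, $\kappa$-complete ultrafilter. In answer to a question of Benhamou and Goldberg \cite{BG}, Benhamou and Weltsch proved:

\begin{theorem*}[Benhamou--Weltsch, {\cite[\S2]{BW}}]
Assume $2^{<\lambda}=\lambda$, and let $U$ be a normal measure on $P_\kappa(\lambda)$.
\begin{enumerate}
\item If $\cf(\lambda)\neq\kappa$, then $\neg\Gal(U,\kappa,2^\lambda)$.
\item If $\cf(\lambda)=\kappa$, then $\Gal(U,\kappa,\lambda^+)$ and $\neg\Gal(U,(2^\kappa)^+,2^\lambda)$.
\end{enumerate}
\end{theorem*}

It is natural to ask whether (1) holds outright. The example in \cite[\S3.3]{BW} on the necessity of cardinal arithmetic concerns a fine ultrafilter which is not normal, so it does not decide this. We show that the answer is no, and we find the exact bound on $2^\kappa$ under which the conclusion is provable. To treat all cofinalities together, define cardinals $\ell(\lambda)\leq u(\lambda)$ by
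\[
\begin{array}{c|ccc}
 & \cf(\lambda)>\kappa & \cf(\lambda)<\kappa & \cf(\lambda)=\kappa\\ \hline
\ell(\lambda) & \lambda^+ & \lambda^{++} & \lambda\\
u(\lambda) & 2^\lambda & 2^{\lambda^+} & 2^{<\lambda}
\end{array}
\]
Thus $\ell(\lambda)$ is the value which $u(\lambda)$ takes under GCH.

\begin{maintheorem}\label{thm:A}
Let $U$ be a normal measure on $P_\kappa(\lambda)$.
\begin{enumerate}
\item $\Gal(U,\kappa,\ell(\lambda))$ fails and $\Gal(U,\kappa,u(\lambda)^+)$ holds.
\item If $2^\kappa\leq\ell(\lambda)$, then $\Gal(U,\kappa,u(\lambda))$ fails. Hence, for $\theta\geq\kappa$, $\Gal(U,\kappa,\theta)$ holds if and only if $\theta>u(\lambda)$.
\end{enumerate}
\end{maintheorem}

Part (1) has no arithmetic hypothesis. Part (2) applies to every $\lambda\geq2^\kappa$, however the continuum function behaves above $\kappa$. For $\lambda=\kappa^+$ it applies when $2^\kappa\leq\kappa^{++}$. In neither part can $\ell(\lambda)$ be replaced by its successor:

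\begin{maintheorem}\label{thm:B}
Assume GCH. Let $\kappa$ be supercompact, $\lambda>\kappa$, and let $\theta>\ell(\lambda)$ be a cardinal with $\cf(\theta)>\lambda^{<\kappa}$. There is a forcing extension, preserving cardinals and cofinalities $\geq\kappa$, in which $\kappa$ is supercompact, $2^\kappa=2^\lambda=u(\lambda)=\theta$, and some normal measure $U$ on $P_\kappa(\lambda)$ satisfies $\Gal(U,\kappa,\ell(\lambda)^+)$. In particular $\Gal(U,\kappa,2^\lambda)$ holds there.
\end{maintheorem}

The gap in part (2) of their theorem led Benhamou and Weltsch to the following question. They conjectured that it is independent.

\begin{question*}[{\cite[\S2.4]{BW}}]
For a normal measure $U$ on $P_\kappa(\lambda)$ with $\cf(\lambda)=\kappa$, is $\Gal(U,2^\kappa,2^\lambda)$ provable, or refutable?
\end{question*}

We confirm the conjecture.

\begin{maintheorem}\label{thm:C}
Assume GCH and let $\kappa<\nu$ be supercompact cardinals. There is a forcing extension in which $\kappa$ is supercompact, $2^\rho=\rho^+$ for all $\rho\geq\kappa$, and for $\lambda=\kappa^{+\kappa}$ some normal measure $U$ on $P_\kappa(\lambda)$ satisfies $\Gal(U,2^\kappa,2^\lambda)$. In a further extension with no new subsets of $\lambda$, the same $U$ is a normal measure and $\Gal(U,2^\kappa,2^\lambda)$ fails.
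\end{maintheorem}

We also show in ZFC that $\Gal(U,\kappa^{+4},\lambda^+)$ fails when $\cf(\lambda)=\kappa$. This lowers the parameter $(2^\kappa)^+$ of \cite{BW} to $\min\{(2^\kappa)^+,\kappa^{+4}\}$.

The sections are arranged as follows.
\begin{enumerate}
\item Section \S~1: The standard results we use, and a covering lemma.
\item Section \S~2: Theorem~\ref{thm:A} and the bound $\kappa^{+4}$.
\item Section \S~3: Theorems~\ref{thm:B} and~\ref{thm:C}.
\item Section \S~4: Applications to Tukey types, generating sets and regular ultrafilters, and the questions that remain.
\end{enumerate}

\section{Preliminaries}

\subsection{Ultrapowers and Cardinal Arithmetic}
We write $\Lambda=\lambda^{<\kappa}=|P_\kappa(\lambda)|$. Recall \cite[\S22]{Kan} that if $U$ is a normal measure on $P_\kappa(\lambda)$, its ultrapower embedding $j_U\colon V\to M_U$ has critical point $\kappa$, $\lambda<j_U(\kappa)$, $M_U$ is closed under $\lambda$-sequences, and $X\in U$ if and only if $j_U[\lambda]\in j_U(X)$. Solovay's theorem \cite{Sol} says that if such a $U$ exists, then $\rho^{<\kappa}=\rho$ for all regular $\rho\in[\kappa,\lambda]$.

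\begin{lemma}[Folklore]\label{lem:basic}
Let $U$ be a normal measure on $P_\kappa(\lambda)$ and $j=j_U$.
\begin{enumerate}
\item If $|D|\leq\Lambda$, then $j[D]\in M_U$ and $M_U\models|j[D]|<j(\kappa)$.
\item $\Lambda=\lambda$ if $\cf(\lambda)\geq\kappa$, and $\Lambda=\lambda^+$ otherwise. Moreover $\rho^{<\kappa}\leq\rho^+$ for all cardinals $\rho\in[\kappa,\Lambda]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $j[P_\kappa(\lambda)]=P_\kappa(j[\lambda])$ is in $M_U$, where its size is less than the inaccessible $j(\kappa)$. If $h$ maps $P_\kappa(\lambda)$ onto $D$, then $j[D]$ is the image of this set under $j(h)$. This proves (1). It follows that $j[\Lambda]$ induces a normal measure on $P_\kappa(\Lambda)$, so $\rho^{<\kappa}=\rho$ for all regular $\rho\in[\kappa,\Lambda]$. Since $\Lambda\geq\lambda^+$ when $\cf(\lambda)<\kappa$, (2) follows.
\end{proof}

In particular, if $\cf(\lambda)\neq\kappa$, then $\cf(\Lambda)>\kappa$, $\ell(\lambda)=\Lambda^+$ and $u(\lambda)=2^\Lambda$.

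Suppose instead that $\la\lambda_i:i<\kappa\ra$ is increasing and cofinal in $\lambda$, and let $\vec Z=\la P_\kappa(\lambda_i):i<\kappa\ra$. If $j$ is an elementary embedding with critical point $\kappa$ and $j[\lambda]\in j(P_\kappa(\lambda))$, then
\begin{equation}\label{eq:seed}
j[\lambda]\in j(\vec Z)_i\quad\text{whenever }\kappa\leq i<j(\kappa),
\end{equation}
because $j(\vec\lambda)_i\geq j(\lambda_n)$ for every $n<\kappa$.

We use two theorems of Shelah. Here $<^*$ denotes eventual domination.

\begin{theorem}[Shelah; see {\cite[Theorems 2.23 and 2.17]{AM}}]\label{thm:shelah}
Let $\kappa$ be regular and uncountable.
\begin{enumerate}
\item If $\cf(\mu)=\kappa<\mu$ for a cardinal $\mu$, there is an increasing continuous sequence $\la\mu_i:i<\kappa\ra$ of cardinals above $\kappa$, cofinal in $\mu$, such that $(\prod_{i<\kappa}\mu_i^+,<^*)$ has a cofinal subset of size $\mu^+$.
\item There are sets $G_\eta\subseteq\kappa^{+3}$ of order type $\kappa^+$, for $\eta<\kappa^{+3}$, such that every club in $\kappa^{+3}$ contains some $G_\eta$.
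\end{enumerate}
\end{theorem}

The next lemma is a local form of the familiar covering properties above a strongly compact cardinal. Its proof is Silver's argument, arranged so that the size of $2^\kappa$ plays no role.

\begin{lemma}\label{lem:cover}
Suppose there is a normal measure on $P_\kappa(\lambda)$, and let $\mu\in[\kappa,\Lambda]$ be a cardinal. Then $([\mu]^{\leq\kappa},\subseteq)$ has a cofinal subset of size at most $\mu^+$, and of size at most $\mu$ if $\cf(\mu)>\kappa$.
\end{lemma}

\begin{proof}
We use induction on $\mu$. The case $\mu=\kappa$ is trivial. For $\mu>\kappa$, the induction hypothesis gives $D\subseteq[\mu]^{\leq\kappa}$ of size at most $\mu$ such that every \emph{bounded} member of $[\mu]^{\leq\kappa}$ is contained in a member of $D$. If $\cf(\mu)>\kappa$, we are done. If $\cf(\mu)<\kappa$, take all unions of $\cf(\mu)$ members of $D$. There are at most $\mu^{<\kappa}\leq\mu^+$ of these.

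Suppose $\cf(\mu)=\kappa$. Take $\la\mu_i:i<\kappa\ra$ and a cofinal set $\{g_\alpha:\alpha<\mu^+\}$ as in Theorem~\ref{thm:shelah}(1). List $P_\kappa(\mu_i)$ as $\{z_{i,\gamma}:\gamma<\mu_i^+\}$, and fix injections $e_{\alpha,i}\colon g_\alpha(i)\to\mu_i$. For $\alpha<\mu^+$ and $d\in D$, the set
\[
b_{\alpha,d}=\bigcup\{z_{i,\gamma}: i<\kappa,\ \gamma<g_\alpha(i),\ e_{\alpha,i}(\gamma)\in d\}
\]
has size at most $\kappa$. Given $b\colon\kappa\to\mu$, choose $h$ with $z_{i,h(i)}=b[i]\cap\mu_i$ for all $i$, and $\alpha$ with $h<^*g_\alpha$. By Fodor's lemma and the continuity of $\la\mu_i:i<\kappa\ra$, there is a stationary $S\subseteq\kappa$ on which $h(i)<g_\alpha(i)$ and the values $e_{\alpha,i}(h(i))$ are bounded in $\mu$. Some $d\in D$ contains these values, and then $b[\kappa]=\bigcup_{i\in S}z_{i,h(i)}\subseteq b_{\alpha,d}$.
\end{proof}

\subsection{Lifting Embeddings}
Say that $V$ is \emph{prepared} if it is obtained by Laver's preparation \cite{Laver} from a model of GCH in which $\kappa$ is supercompact. The preparation has size $\kappa$. It preserves cardinals and cofinalities $\geq\kappa$, GCH at cardinals $\geq\kappa$, and supercompact cardinals above $\kappa$. We need Laver's theorem in the form given by its proof; see also \cite[\S24]{Cum}.

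\begin{theorem}[Laver]\label{thm:laver}
Let $V$ be prepared, $\Q\in V$ be $\kappa$-directed closed, $H\subseteq\Q$ be generic, and $\lambda>\kappa$. Let $\chi$ be a sufficiently large cardinal.
\begin{enumerate}
\item In some $\chi^+$-closed forcing extension $W$ of $V[H]$ there is an elementary $j\colon V\to M$ with critical point $\kappa$ such that $j(\kappa)>\chi$ and $M$ is closed under $\chi$-sequences in $W$. In particular $j[H]\in M$.
\item Let $m\in j(\Q)$ be any lower bound of $j[H]$, and let $H^*\ni m$ be $j(\Q)$-generic over $W$. Then $j$ extends to $j\colon V[H]\to M[H^*]$ with $j(H)=H^*$. The set
\[U=\{X\in V[H]: X\subseteq P_\kappa(\lambda),\ j[\lambda]\in j(X)\}\]
belongs to $V[H]$ and is a normal measure there.
\end{enumerate}
\end{theorem}

The reason that $U\in V[H]$ for every choice of $m$ is that $j(\Q)$ is $\chi^+$-closed in $W$, so $W[H^*]$ and $V[H]$ have the same $\chi$-sequences of ordinals.

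\section{The Galvin Property}

The witnesses in \cite{BW} come from the sets $j_U(Y)\cap\sup j_U[\lambda]$, and $2^{<\lambda}=\lambda$ is used to collect these inside $M_U$. Our witnesses are sets of closure points of functions.

\begin{definition}
A sequence $\la f_\alpha:\alpha<\theta\ra$ of functions from $D$ to $R$ is \emph{$\mu$-wide} if for every $I\in[\theta]^\mu$ there is $d\in D$ with $|\{f_\alpha(d):\alpha\in I\}|\geq\kappa$.
\end{definition}

\begin{lemma}\label{lem:wide}
Let $U$ be a normal measure on $P_\kappa(\lambda)$ and $|D|,|R|\leq\Lambda$. If there is a $\mu$-wide sequence $\la f_\alpha:\alpha<\theta\ra$ of functions from $D$ to $R$, then $\neg\Gal(U,\mu,\theta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}, the sets $j_U[D]$ and $j_U[R]$ are represented by functions $x\mapsto D_x\subseteq D$ and $x\mapsto R_x\subseteq R$, with $|R_x|<\kappa$ for all $x$. Since $j_U(f_\alpha)$ maps $j_U[D]$ into $j_U[R]$,
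\[B_\alpha=\{x\in P_\kappa(\lambda):f_\alpha[D_x]\subseteq R_x\}\in U.\]
Let $I\in[\theta]^\mu$ and take $d$ as in the definition. If $x\in\bigcap_{\alpha\in I}B_\alpha$, then $d\notin D_x$, since otherwise $|R_x|\geq\kappa$. But $\{x:d\in D_x\}\in U$, so $\bigcap_{\alpha\in I}B_\alpha\notin U$.
\end{proof}

\subsection{The case $\cf(\lambda)\neq\kappa$}
We compose two known codings. The first uses eventually different functions. Benhamou, Moore and Serafin \cite[\S3.2]{BMS} use such families in a similar way to bound the Tukey type of $\kappa^{(\kappa^+)}$ from below. The second codes a set by its traces on small sets, as in the constructions of independent families by Hausdorff and by Engelking and Kar\l owicz \cite{EK}.

\begin{theorem}\label{thm:notkappa}
Let $U$ be a normal measure on $P_\kappa(\lambda)$, where $\cf(\lambda)\neq\kappa$. Then $\neg\Gal(U,\kappa,\Lambda^+)$. If $2^\kappa\leq\Lambda^+$, then $\neg\Gal(U,\kappa,2^\Lambda)$.
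\end{theorem}

\begin{proof}
Define $g_\alpha\colon\Lambda\to\Lambda$ by recursion on $\alpha<\Lambda^+$. Let $g_0$ be arbitrary. For $\alpha>0$, fix a surjection $\sigma\colon\Lambda\to\alpha$ and choose $g_\alpha(\xi)\notin\{g_{\sigma(\eta)}(\xi):\eta\leq\xi\}$. Any two of these functions differ at all sufficiently large $\xi$. Since $\cf(\Lambda)>\kappa$, any $\kappa$ of them take pairwise distinct values at some $\xi$. So the sequence is $\kappa$-wide, and Lemma~\ref{lem:wide} gives the first assertion.

Now assume $2^\kappa\leq\Lambda^+$. By Lemma~\ref{lem:cover}, fix a cofinal $D\subseteq[\Lambda]^{\leq\kappa}$ with $|D|\leq\Lambda$. For $a\in D$, fix an injection $c_a\colon P(a)\to\Lambda^+$. For $Y\subseteq\Lambda$, define $f_Y\colon D\times\Lambda\to\Lambda$ by
\[f_Y(a,\xi)=g_{c_a(Y\cap a)}(\xi).\]
Let $\mathcal Y\subseteq P(\Lambda)$ have size $\kappa$. Some $a\in D$ meets the symmetric difference of every two distinct members of $\mathcal Y$. The ordinals $c_a(Y\cap a)$ for $Y\in\mathcal Y$ are then distinct, so for some $\xi$ the values $f_Y(a,\xi)$ are distinct. Thus the $2^\Lambda$ functions $f_Y$ form a $\kappa$-wide sequence, and Lemma~\ref{lem:wide} applies again.
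\end{proof}

Since $|U|\leq2^\Lambda$, the pigeonhole principle gives $\Gal(U,\kappa,(2^\Lambda)^+)$. This proves Theorem~\ref{thm:A} when $\cf(\lambda)\neq\kappa$.

\subsection{The case $\cf(\lambda)=\kappa$}
In this subsection $U$ is a normal measure on $P_\kappa(\lambda)$, and $\la\lambda_i:i<\kappa\ra$ is an increasing sequence of regular cardinals cofinal in $\lambda$, with $\lambda_0>\kappa^{+3}$. The next theorem completes the proof of Theorem~\ref{thm:A}. Its second part is Galvin's argument, as adapted in \cite[\S2.3]{BW}.

\begin{theorem}\label{thm:kappa}
\leavevmode
\begin{enumerate}
\item $\neg\Gal(U,\kappa,\lambda)$.
\item $\Gal(U,\kappa,(2^{<\lambda})^+)$.
\item If $2^\kappa\leq\lambda$, then $\neg\Gal(U,\kappa,2^{<\lambda})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) is witnessed by the sets $\{x:\alpha\in x\}$ for $\alpha<\lambda$.

(2) Let $\tau=2^{<\lambda}$, $Z_i=P_\kappa(\lambda_i)$, and $A_\alpha\in U$ for $\alpha<\tau^+$. For each $i$, the equivalence relation $A_\alpha\cap Z_i=A_\beta\cap Z_i$ on $\tau^+$ has at most $2^{\lambda_i}\leq\tau$ classes. So at most $\tau$ indices belong, for some $i$, to a class of size at most $\tau$. Let $\alpha$ be any other index. Choose distinct $\alpha_i$ for $i<\kappa$ such that $X_i=A_{\alpha_i}$ agrees with $A_\alpha$ on $Z_i$. Let $j=j_U$. For $i<\kappa$ we have $j[\lambda]\in j(X_i)=j(\vec X)_i$. For $\kappa\leq i<j(\kappa)$, the set $j(\vec X)_i$ agrees with $j(A_\alpha)$ on $j(\vec Z)_i$, so $j[\lambda]\in j(\vec X)_i$ by \eqref{eq:seed}. Hence $\bigcap_{i<\kappa}X_i\in U$.

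(3) By Lemma~\ref{lem:cover} applied to each $\lambda_i$, there is $D\subseteq[\lambda]^{\leq\kappa}$ of size at most $\lambda$ such that every bounded member of $[\lambda]^{\leq\kappa}$ is contained in a member of $D$. For bounded $Y\subseteq\lambda$, define $f_Y$ on $D\cup\{*\}$ by $f_Y(*)=\sup Y$ and $f_Y(a)=Y\cap a$. These $2^{<\lambda}$ functions take values in a set of size $\lambda\cdot2^\kappa=\lambda$. Let $\mathcal Y$ consist of $\kappa$ bounded sets. If they have $\kappa$ distinct suprema, the functions $f_Y$ for $Y\in\mathcal Y$ take $\kappa$ values at $*$. Otherwise $\bigcup\mathcal Y$ is bounded, so some $a\in D$ meets the symmetric difference of every two distinct members of $\mathcal Y$. The functions then take $\kappa$ values at $a$. Apply Lemma~\ref{lem:wide}.
\end{proof}

We turn to the middle parameter. The wide sequences here come from standard pcf arguments. The argument for (1) below is Shelah's \cite[Lemma 2.19]{AM}, and is related to the sparse families of \cite{KMS}. For (2), compare \cite{CFM}. Recall that for singular $\lambda$, a $\square_\lambda$-sequence consists of clubs $C_\delta\subseteq\delta$ of order type less than $\lambda$, for limit $\delta<\lambda^+$, such that $C_\gamma=C_\delta\cap\gamma$ whenever $\gamma$ is a limit point of $C_\delta$.

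\begin{theorem}\label{thm:four}
\leavevmode
\begin{enumerate}
\item $\neg\Gal(U,\kappa^{+4},\lambda^+)$.
\item If $\square_\lambda$ holds, then $\neg\Gal(U,\kappa^+,\lambda^+)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose clubs $C_\delta\subseteq\delta$ for limit $\delta<\lambda^+$. For (1) let $C_\delta$ have order type $\cf(\delta)$, and for (2) use a $\square_\lambda$-sequence. Any $\lambda$ members of $\prod_{i<\kappa}\lambda_i$ have a $<^*$-upper bound there. So we can build a $<^*$-increasing sequence $\la f_\alpha:\alpha<\lambda^+\ra$ in this product such that
\begin{equation}\label{eq:obey}
f_\gamma(i)<f_\delta(i)\quad\text{whenever }\gamma\in C_\delta\text{ and }|C_\delta|<\lambda_i.
\end{equation}
By Lemma~\ref{lem:wide}, it suffices to show that the sequence is $\kappa^{+4}$-wide in case (1) and $\kappa^+$-wide in case (2).

(1) Let $I\subseteq\lambda^+$ have order type $\kappa^{+4}$, and take the sets $G_\eta$ of Theorem~\ref{thm:shelah}(2). We define an increasing continuous sequence $\la\xi_\zeta:\zeta<\kappa^{+3}\ra$ below $\sup I$, starting with $\xi_0=0$. Given $\xi_\epsilon$ for $\epsilon\leq\zeta$, let $h_{\eta,\zeta}$ be the pointwise supremum of $\{f_{\xi_\epsilon}:\epsilon\in G_\eta,\ \epsilon\leq\zeta\}$. Choose $\xi_{\zeta+1}\in I$ above $\xi_\zeta$ so large that for every $\eta<\kappa^{+3}$, if $h_{\eta,\zeta}<^*f_\alpha$ for some $\alpha\in I$, then $h_{\eta,\zeta}<^*f_{\xi_{\zeta+1}}$.

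Let $\delta=\sup_\zeta\xi_\zeta<\sup I$, and pick $\eta$ such that $\xi_\zeta\in C_\delta$ for all $\zeta\in G_\eta$. By \eqref{eq:obey}, $h_{\eta,\zeta}\leq f_\delta$ for all $\zeta$. Hence if $\zeta<\zeta'$ are consecutive members of $G_\eta$, then
\[h_{\eta,\zeta}<^*f_{\xi_{\zeta+1}}\leq^*f_{\xi_{\zeta'}}\leq h_{\eta,\zeta'}.\]
There is therefore a single $i<\kappa$ such that $h_{\eta,\zeta}(i)<f_{\xi_{\zeta+1}}(i)\leq h_{\eta,\zeta'}(i)$ for $\kappa^+$ many $\zeta\in G_\eta$. Since $h_{\eta,\zeta}(i)$ is nondecreasing in $\zeta$, these values $f_{\xi_{\zeta+1}}(i)$ are distinct.

(2) Let $I$ have order type $\kappa^+$ and let $\delta=\sup I$. For $\zeta<\kappa^+$, choose increasing limit points $\gamma_\zeta$ of $C_\delta$ and $\alpha_\zeta\in I$ with $\gamma_\zeta<\alpha_\zeta<\gamma_{\zeta+1}$. There is $i$ with $|C_\delta|<\lambda_i$ such that $f_{\gamma_\zeta}(i)<f_{\alpha_\zeta}(i)<f_{\gamma_{\zeta+1}}(i)$ for $\kappa^+$ many $\zeta$. By coherence and \eqref{eq:obey}, $f_{\gamma_\zeta}(i)$ increases with $\zeta$. So these values $f_{\alpha_\zeta}(i)$ are distinct.
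\end{proof}

\begin{remark}
If $2^{<\lambda}=\lambda$, then Lemma~\ref{lem:cover} gives $2^\lambda=\lambda^\kappa\leq\lambda^+\cdot2^\kappa=\lambda^+$. So under the hypotheses of \cite{BW}, part (1) says $\neg\Gal(U,\kappa^{+4},2^\lambda)$.
\end{remark}

\section{Forcing the Galvin Property}

In both constructions we control the measure by choosing the condition $m$ in Theorem~\ref{thm:laver}. This device is familiar from work on measures on $\kappa$ with small generating sets \cite{DS,BFFM}. For related results on Galvin properties of normal measures on $\kappa$, see \cite[\S4]{BGP}.

\subsection{Optimality of Theorem~\ref{thm:A}}
Let $\kappa,\lambda,\theta$ be as in Theorem~\ref{thm:B}. Pass to a prepared model $V$, and write $Z=P_\kappa(\lambda)$. We shall force that every $\kappa$-sequence of subsets of $Z$ with a cluster point has a subsequence converging to that point.

\begin{definition}
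A \emph{task} is a pair $\mathbf x=(X,\la X_i:i<\kappa\ra)$, where $X$ and all $X_i$ are subsets of $Z$. It \emph{clusters} if for every $a\in[Z]^{<\kappa}$ there are $\kappa$ many $i$ with $X_i\cap a=X\cap a$.

For a task $\mathbf x$, the poset $\mathbb M(\mathbf x)$ consists of all pairs $(s,a)$, where the \emph{stem} $s$ is a binary sequence of length less than $\kappa$ and the \emph{promise} $a$ belongs to $[Z]^{<\kappa}$. We put $(t,b)\leq(s,a)$ if $t\supseteq s$, $b\supseteq a$, and $X_i\cap a=X\cap a$ for all $i\in\dom(t)\setminus\dom(s)$ with $t(i)=1$.
\end{definition}

A directed set of fewer than $\kappa$ conditions has a lower bound, formed by the union of the stems and the union of the promises. Stems can be padded with zeros and promises can be enlarged. So the generic stems form a function $g\colon\kappa\to2$, and the generic promises cover $Z$. If $\mathbf x$ clusters, then by density $g$ takes the value $1$ at $\kappa$ many places. The underlying set $C$ of $\mathbb M(\mathbf x)$ does not depend on $\mathbf x$ and is not changed by $\kappa$-closed forcing.

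Let $\Q=\Q_\theta$ be an iteration of length $\theta$, with supports of size less than $\kappa$, whose iterands have the form $\mathbb M(\dot{\mathbf x}_\zeta)$. It is $\kappa$-closed. The conditions whose coordinates are all check names are dense. Indeed, given $p_0$, choose $p_{n+1}\leq p_n$ for $n<\omega$ such that $p_{n+1}\res\zeta$ decides $p_n(\zeta)$ for every $\zeta$ in the support of $p_n$. Then take the union of the decided values at each coordinate.

We use only such conditions from now on. Thus a condition is a partial function from $\theta$ to $C$ of size less than $\kappa$. Induction on coordinates shows:
\begin{enumerate}
\item[(Q1)] The coordinatewise union of a directed set of fewer than $\kappa$ conditions is a lower bound of that set.
\item[(Q2)] Enlarging the domain or the promises of a condition, while keeping its existing stems, gives a stronger condition.
\end{enumerate}
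By (Q2), two conditions whose stems agree on their common domain are compatible. So $\Q$ is $\kappa^+$-cc by the $\Delta$-system lemma, and it preserves cardinals and cofinalities.

There are $\theta^\Lambda=\theta$ nice names for tasks. As $\cf(\theta)>\Lambda$, each is a $\Q_\beta$-name for some $\beta<\theta$. By the usual bookkeeping, we arrange that every task in the final extension equals $\mathbf x_\zeta$ for $\theta$ many $\zeta$. The task in which all sets are empty adds a Cohen subset of $\kappa$. Hence $\Q$ forces $2^\kappa=2^\Lambda=\theta$, and so $2^\lambda=u(\lambda)=\theta$.

The next lemma is in the spirit of Baumgartner's theorem \cite{Bau} that large almost disjoint families need not exist.

\begin{lemma}\label{lem:cluster}
Let $\la\dot A_\alpha:\alpha<\ell(\lambda)^+\ra$ be $\Q$-names for subsets of $Z$. There are distinct indices $\alpha$ and $\alpha_i$, for $i<\kappa$, such that $\Q$ forces $(\dot A_\alpha,\la\dot A_{\alpha_i}:i<\kappa\ra)$ to cluster.
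\end{lemma}

\begin{proof}
If $\cf(\lambda)\neq\kappa$, let $Z_n=Z$ for all $n<\kappa$. Otherwise let $Z_n=P_\kappa(\lambda_n)$, where the $\lambda_n>\kappa$ are regular, increasing and cofinal in $\lambda$. In both cases every member of $[Z]^{<\kappa}$ is contained in some $Z_n$, and $\rho_n=|Z_n|$ satisfies $\rho_n^{<\kappa}=\rho_n$ and $2^{\rho_n}=\rho_n^+\leq\ell(\lambda)$.

For each $\alpha$ and each $a\in[Z]^{<\kappa}$, fix a maximal antichain of conditions deciding $\dot A_\alpha\cap\check a$. Let $T_\alpha$ be the set of triples $(a,b,p)$ such that $p$ is in the antichain for $\alpha$ and $a$, and $p\Vdash\dot A_\alpha\cap\check a=\check b$. Let $T^n_\alpha$ consist of those triples in which $a$ and all promises of $p$ are subsets of $Z_n$. Then $T_\alpha=\bigcup_{n<\kappa}T_\alpha^n$, and
\[d^n_\alpha=\bigcup\{\dom(p):(a,b,p)\in T^n_\alpha\}\]
has size at most $\rho_n$.

Call a set $S$ of $\kappa$ indices \emph{$n$-uniform} if there is a set $R$ such that
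\begin{enumerate}
\item $d^n_\beta\cap d^n_\gamma=R$ for all distinct $\beta,\gamma\in S$, and
\item $\{(a,b,p\res R):(a,b,p)\in T^n_\beta\}$ is the same for all $\beta\in S$.
\end{enumerate}
Every set of $\rho_n^{++}$ indices has an $n$-uniform subset. To see this, first use the $\Delta$-system lemma and $(\rho_n^+)^{\rho_n}=\rho_n^+$ to get (1) on $\rho_n^{++}$ indices. The sets in (2) are then subsets of a fixed set of size $\rho_n$, so they take at most $\rho_n^+$ values.

Consequently at most $\rho_n^+\leq\ell(\lambda)$ indices belong to no $n$-uniform set. Choose $\alpha$ which for every $n<\kappa$ belongs to an $n$-uniform set $S_n$. Let $\la\alpha_i:i<\kappa\ra$ enumerate $S=\bigcup_nS_n\setminus\{\alpha\}$ without repetitions.

Let $q\in\Q$, $a\in[Z]^{<\kappa}$ and $J\in[S]^{<\kappa}$. It suffices to find $r\leq q$ and $\beta\in S\setminus J$ such that $r\Vdash\dot A_\beta\cap\check a=\dot A_\alpha\cap\check a$. Extending $q$, we may assume that $q\leq p$ for some $n$ and some $(a,b,p)\in T^n_\alpha$. Let $R$ be the root of $S_n$. The sets $d^n_\beta\setminus R$ for $\beta\in S_n$ are pairwise disjoint, and $|\dom(q)|<\kappa$. So there is $\beta\in S_n\setminus(J\cup\{\alpha\})$ such that $d^n_\beta\setminus R$ misses $\dom(q)$. By (2), there is $(a,b,p')\in T^n_\beta$ with $p'\res R=p\res R$. Put
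\[r=q\cup\big(p'\res(\dom(p')\setminus R)\big).\]
By (Q2), $r\leq q\leq p$. Also $r\leq p'$: if $\zeta\in\dom(p')\setminus R$, then $r(\zeta)=p'(\zeta)$, and if $\zeta\in\dom(p')\cap R$, then $r\res\zeta$ forces $r(\zeta)\leq p(\zeta)=p'(\zeta)$. Thus $r$ forces both intersections to equal $\check b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $H\subseteq\Q$ be generic, and let $g_\zeta\colon\kappa\to2$ be the function added at stage $\zeta$. By (Q1) and Theorem~\ref{thm:laver}, $\kappa$ is supercompact in $V[H]$. Take $j\colon V\to M$ as in that theorem. The coordinatewise union of $j[H]$ has domain $j[\theta]$, and its value at $j(\zeta)$ is $(g_\zeta,j[Z])$. Define $m\in j(\Q)$, with the same domain, by
\[m(j(\zeta))=\big(g_\zeta,\ j[Z]\cup\{j[\lambda]\}\big).\]
By (Q1) and (Q2) in $M$, $m$ is a lower bound of $j[H]$. Lift $j$ using a generic containing $m$, and let $U\in V[H]$ be the resulting normal measure.

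Let $\la A_\alpha:\alpha<\ell(\lambda)^+\ra\in V[H]$ be a sequence of members of $U$. By Lemma~\ref{lem:cluster}, there are distinct indices such that $X=A_\alpha$ and $X_i=A_{\alpha_i}$ form a task which clusters. This task is $\mathbf x_\zeta$ for some $\zeta$. It clusters already in the extension by $\Q_\zeta$, so $I=\{i<\kappa:g_\zeta(i)=1\}$ has size $\kappa$.

Consider any $i\in j(I)$. If $i<\kappa$, then $j[\lambda]\in j(X_i)=j(\vec X)_i$. If $i\geq\kappa$, then $j(g_\zeta)(i)=1$ and $i$ lies beyond the stem of $m(j(\zeta))$. So $j(\vec X)_i$ and $j(X)$ agree on the promise of $m(j(\zeta))$. The point $j[\lambda]$ belongs to this promise and to $j(X)$, so again $j[\lambda]\in j(\vec X)_i$. Therefore $j[\lambda]\in j(\bigcap_{i\in I}X_i)$, that is, $\bigcap_{i\in I}A_{\alpha_i}\in U$.
\end{proof}

\begin{remark}
The same cardinal arithmetic is consistent with $\neg\Gal(U,\kappa,u(\lambda))$ for all normal measures $U$ on $P_\kappa(\lambda)$; compare the Cohen model in \cite{BMS}. Over the prepared model, add $c\colon\theta\times\kappa^+\to\kappa$ by conditions of size less than $\kappa$. Each $I\in[\theta]^\kappa$ in the extension belongs to $V[c\res(\theta\times\xi)]$ for some $\xi<\kappa^+$, and by genericity $\{c(\alpha,\xi):\alpha\in I\}=\kappa$. So the functions $c(\alpha,\cdot)$ form a $\kappa$-wide sequence of length $\theta=u(\lambda)$.
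\end{remark}

\subsection{The independence of $\Gal(U,2^\kappa,2^\lambda)$}
Let $\kappa<\nu$ be as in Theorem~\ref{thm:C}, and pass to a prepared model $V$. Put $\lambda=\nu^{+\kappa}$, $\lambda_i=\nu^{+i+1}$ and $Z_i=P_\kappa(\lambda_i)$ for $i<\kappa$. A sequence of $\lambda^+$ subsets of $P_\kappa(\lambda)$ determines $\kappa$ equivalence relations on $\lambda^+$, namely agreement on each $Z_i$. We first find one small configuration which occurs in every such system of relations. A single small forcing can then deal with all sequences at once.

\begin{definition}
A function $F$ with domain $\lambda^+\times\kappa$ is \emph{admissible} if for each $i<\kappa$ it takes at most $\lambda_i^+$ values on $\lambda^+\times\{i\}$. A \emph{pattern} is a pair $(\mu,e)$, where $\mu=\mu^{<\kappa}>\kappa$ is a cardinal and $e\colon\mu^+\times\kappa\to\mu$. The pattern \emph{occurs in} $F$ if there is an injection $\pi\colon\mu^+\to\lambda^+$ such that for all $\xi,\xi'<\mu^+$ and $i<\kappa$,
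\[e(\xi,i)=e(\xi',i)\ \Longrightarrow\ F(\pi(\xi),i)=F(\pi(\xi'),i).\]
\end{definition}

The following combination of counting and reflection is modelled on the proofs of Chang's conjecture at successors of singular cardinals by Hayut \cite{Hay} and by Eskew and Hayut \cite{EH}. The subsequent collapse of $\mu$ is as in Levinski, Magidor and Shelah \cite{LMS}.

\begin{lemma}\label{lem:pattern}
Some pattern $(\mu,e)$ with $\mu<\nu$ occurs in every admissible function.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of patterns with $\mu<\nu$, so $|\mathcal P|=\nu$. Suppose that each $P\in\mathcal P$ fails to occur in some admissible $F_P$. Put $F(\alpha,i)=\la F_P(\alpha,i):P\in\mathcal P\ra$. A pattern occurring in $F$ occurs in every $F_P$, so no member of $\mathcal P$ occurs in $F$. As $(\lambda_i^+)^\nu=\lambda_i^+$, the function $F$ is admissible. Renaming its values, we may assume $F\colon\lambda^+\times\kappa\to\lambda$.

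Let $k\colon V\to N$ be elementary with critical point $\nu$, where $k(\nu)>\lambda^+$ and $N$ is closed under $\lambda^+$-sequences. In $N$, the pair $(\lambda,F)$ is a pattern and $\lambda<k(\nu)$. Since $k(F)(k(\alpha),i)=k(F(\alpha,i))$, the map $k\res\lambda^+\in N$ shows that this pattern occurs in $k(F)$. By elementarity some member of $\mathcal P$ occurs in $F$, a contradiction.
\end{proof}

Fix such a pattern $(\mu,e)$. We use a version of localization forcing.

\begin{definition}
The conditions of $\mathbb L$ are the pairs $(t,a)$, where $t\colon\eta\to[\mu]^{<\kappa}$ for some $\eta<\kappa$ and $a\in[\mu^+]^{<\kappa}$. We put $(t',a')\leq(t,a)$ if $t'\supseteq t$, $a'\supseteq a$, and $e(\xi,i)\in t'(i)$ for all $\xi\in a$ and $i\in\dom(t')\setminus\dom(t)$.
\end{definition}

Coordinatewise unions show that $\mathbb L$ is $\kappa$-directed closed. It has size $\mu^+$. There are only $\mu$ first coordinates, and conditions with the same first coordinate are compatible.

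\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $H$ be generic for the $\kappa$-directed closed poset
\[\Q=\mathbb L\times\Col(\kappa,\mu)\times\Col(\mu^+,\nu).\]
Below, $\mu^+$ and $\nu^+$ are computed in $V$. The product of the first two factors is $\mu^+$-cc and has size $\mu^+$. By Easton's lemma, it adds every $\mu$-sequence of ordinals in $V[H]$. Hence $2^\kappa=\kappa^+=\mu^+$ in $V[H]$. As $|\Q|=\nu$, the cardinal $\nu^+$ becomes $\kappa^{++}$, all larger cardinals are preserved, and GCH holds from $\kappa$ on. In particular $\lambda=\kappa^{+\kappa}$ and $2^\lambda=\lambda^+$ in $V[H]$.

A condition $(t,a)$ can be lengthened by putting $t(i)=\{e(\xi,i):\xi\in a\}$, and $a$ can be enlarged freely. So $\mathbb L$ adds a function $T\colon\kappa\to[\mu]^{<\kappa}$ such that each $\xi<\mu^+$ satisfies $e(\xi,i)\in T(i)$ for all large $i$. Fix $\eta<\kappa$ such that
\[J=\{\xi<\mu^+: e(\xi,i)\in T(i)\text{ for all }i\in[\eta,\kappa)\}\]
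has size $\kappa^+$ in $V[H]$.

Take $j\colon V\to M$ as in Theorem~\ref{thm:laver}. The coordinatewise union of $j[H]$ is a condition in $j(\Q)$. Its $j(\mathbb L)$-coordinate has the form $(t,j[\mu^+])$ with $\dom(t)=\kappa$. Obtain $m$ from this condition by adding to $t$ the single value
\[t(\kappa)=\{j(e)(j(\xi),\kappa):\xi<\mu^+\}.\]
This set is in $M$ and has size less than $j(\kappa)$ there. It contains exactly the values required by $j[\mu^+]$, so $m$ is a lower bound of $j[H]$. Lift $j$ using a generic containing $m$, and let $U\in V[H]$ be the resulting normal measure on $P_\kappa(\lambda)$. Note that $j(T)(\kappa)=t(\kappa)$.

We verify $\Gal(U,\kappa^+,\lambda^+)$ in $V[H]$. Let $\la A_\alpha:\alpha<\lambda^+\ra$ be a sequence in $U$, with a sequence of names $\la\dot A_\alpha:\alpha<\lambda^+\ra\in V$. In $V$ define
\[F(\alpha,i)=\{(x,q)\in Z_i\times\Q: q\Vdash\check x\in\dot A_\alpha\}.\]
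As $|Z_i\times\Q|=\lambda_i$, this function is admissible. Let $\pi$ witness that $(\mu,e)$ occurs in $F$, and put $B_\xi=A_{\pi(\xi)}$. Then in $V[H]$,
\begin{equation}\label{eq:agree}
e(\xi,i)=e(\xi',i)\ \Longrightarrow\ B_\xi\cap Z_i=B_{\xi'}\cap Z_i.
\end{equation}
Consider any $\xi^*\in j(J)$. Since $j(\eta)=\eta<\kappa<j(\kappa)$, we have $j(e)(\xi^*,\kappa)\in j(T)(\kappa)$. So $j(e)(\xi^*,\kappa)=j(e)(j(\xi),\kappa)$ for some $\xi<\mu^+$. By \eqref{eq:agree} and elementarity, $j(\vec B)_{\xi^*}$ and $j(B_\xi)$ agree on $j(\vec Z)_\kappa$. Now $j[\lambda]\in j(B_\xi)$ because $B_\xi\in U$, and $j[\lambda]\in j(\vec Z)_\kappa$ by \eqref{eq:seed}. Hence $j[\lambda]\in j(\vec B)_{\xi^*}$. As $\xi^*$ was arbitrary,
\[\bigcap_{\alpha\in\pi[J]}A_\alpha=\bigcap_{\xi\in J}B_\xi\in U.\]
Since $|\pi[J]|=\kappa^+=2^\kappa$, this proves $\Gal(U,2^\kappa,2^\lambda)$.

Finally, force $\square_\lambda$ over $V[H]$ by initial segments. This adds no $\lambda$-sequences of ordinals \cite[\S6]{CFM}. As $|P_\kappa(\lambda)|=\lambda$, the set $U$ is still a normal measure, and still $2^\kappa=\kappa^+$ and $2^\lambda=\lambda^+$. By Theorem~\ref{thm:four}(2), $\Gal(U,2^\kappa,2^\lambda)$ now fails.
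\end{proof}

\section{Some Applications}

\subsection{Tukey Types and Generating Sets}
A map between directed sets is \emph{Tukey} if preimages of bounded sets are bounded. Two directed sets are \emph{Tukey equivalent} if there are Tukey maps in both directions.

\begin{corollary}
Let $U$ be a normal measure on $P_\kappa(\lambda)$, where $\cf(\lambda)\neq\kappa$ and $2^\kappa\leq\Lambda^+$. Then $(U,\supseteq)$ is Tukey equivalent to $([2^\Lambda]^{<\kappa},\subseteq)$, and $U$ is not generated by fewer than $2^\Lambda$ sets.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:notkappa}, there are $B_\alpha\in U$ for $\alpha<2^\Lambda$ such that each member of $U$ is contained in $B_\alpha$ for fewer than $\kappa$ many $\alpha$. This gives the claim about generating sets, and it shows that $I\mapsto\bigcap_{\alpha\in I}B_\alpha$ is a Tukey map from $[2^\Lambda]^{<\kappa}$ to $U$. Conversely, $|U|=2^\Lambda$, and $A\mapsto\{A\}$ is a Tukey map from $U$ to $[U]^{<\kappa}$ by $\kappa$-completeness.
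\end{proof}

\subsection{Regular Ultrafilters}
An ultrafilter $U$ is \emph{$(\kappa,\lambda)$-regular} if there are $X_\xi\in U$ for $\xi<\lambda$ such that each point lies in $X_\xi$ for fewer than $\kappa$ many $\xi$. The unconditional part of Theorem~\ref{thm:notkappa} extends to such ultrafilters. We combine eventually different functions with the covering argument of \cite[\S2.1]{BW}, which assumed that $\kappa$ is a strong limit and $2^{<\lambda}=\lambda$.

\begin{proposition}
If $U$ is a $\sigma$-complete $(\kappa,\lambda)$-regular ultrafilter and $\cf(\lambda)>\kappa$, then $\neg\Gal(U,\kappa,\lambda^+)$.
\end{proposition}

\begin{proof}
Let $j=j_U$, $\delta=\sup j[\lambda]$ and $s=[x\mapsto\{\xi:x\in X_\xi\}]_U$. Then $j[\lambda]\subseteq s$ and $M_U\models|s|<j(\kappa)$. As in Theorem~\ref{thm:notkappa}, take pairwise eventually different $g_\alpha\colon\lambda\to\lambda$ for $\alpha<\lambda^+$. In $M_U$, let $A$ be the set of $\beta<j(\lambda^+)$ such that $\{\xi\in s\cap\delta:j(\vec g)_\beta(\xi)\in s\}$ is unbounded in $\delta$. Write $A=[x\mapsto A_x]_U$. Since $j[\lambda^+]\subseteq A$, each set $B_\alpha=\{x:\alpha\in A_x\}$ is in $U$.

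Suppose $|I|=\kappa$ and $\bigcap_{\alpha\in I}B_\alpha\in U$. Then $j(I)\subseteq A$. Choose $\xi_0<\lambda$ beyond which the functions $g_\alpha$ for $\alpha\in I$ take pairwise distinct values. In $M_U$, assign to each $\beta\in j(I)$ a pair $(\xi,j(\vec g)_\beta(\xi))\in s\times s$ with $\xi>j(\xi_0)$. This assignment is injective, which is impossible as $M_U\models|s\times s|<j(\kappa)=|j(I)|$.
\end{proof}

\subsection{Possible strengthenings}
Suppose $\cf(\lambda)=\kappa$ and $2^{<\lambda}=\lambda$. Then $\Gal(U,\mu,2^\lambda)$ holds for $\mu=\kappa$, is independent for $\mu=\kappa^+$, and fails once $\mu\geq\min\{(2^\kappa)^+,\kappa^{+4}\}$. We have not settled the two remaining values.

\begin{question}
In this situation, is $\Gal(U,\kappa^{++},\lambda^+)$ or $\Gal(U,\kappa^{+3},\lambda^+)$ consistent for a normal measure $U$ on $P_\kappa(\lambda)$?
\end{question}

Theorem~\ref{thm:B} shows that no weaker upper bound on $2^\kappa$ suffices in Theorem~\ref{thm:A}(2). Its models satisfy $2^\kappa=2^\lambda$, so a hypothesis of a different kind might still suffice.

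\begin{question}
If $\cf(\lambda)>\kappa$ and $2^\kappa<2^\lambda$, must $\Gal(U,\kappa,2^\lambda)$ fail for every normal measure $U$ on $P_\kappa(\lambda)$?
\end{question}

\end{document}
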